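\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\dEM}{d_{\mathrm{EM}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Sensitivity of Approximate Maximum Matching\\ Is Unbounded, but at Most Logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{sensitivity} of a matching algorithm is the largest earth mover's distance by which its output moves when one edge, or one vertex, is deleted.
The main theorem of Yoshida and Zhou (ITCS 2021) asserts that a $(1-\epsilon)$-approximate maximum matching can be found with edge and vertex sensitivity depending only on $\epsilon$.
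Yoshida and Zhang later reported a flaw in its proof.

We show that the theorem itself is false, so it cannot be proved at full strength.
Even on bipartite graphs and with unlimited time, every constant-factor approximation algorithm has vertex sensitivity $\Omega(\sqrt{\log n/\log\log n})$.
The same bound holds for edge sensitivity at every fixed ratio above $2/3$.

We then give a short proof of a corrected theorem.
A single maximum-weight matching computation with random weights yields a $(1-\epsilon)$-approximation in general graphs with edge and vertex sensitivity $O(\epsilon^{-2}\log n)$.
The best previous bound known to us is edge sensitivity $\sqrt n\,(\epsilon^{-1}\log n)^{O(1/\epsilon)}$.
\end{abstract}

\section{Introduction}
A matching often represents an assignment that is costly to revise, such as one of jobs to machines.
When a single link or machine fails, we would like the recomputed assignment to stay close to the old one.
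Varma and Yoshida~\cite{VY} formalized this requirement for the deletion of a random edge, and Yoshida and Zhou~\cite{YZhou} studied its worst-case form.

\paragraph{Worst-case sensitivity.}
The \emph{edge sensitivity} and \emph{vertex sensitivity} of a randomized algorithm $A$ on a graph $G$ are
\[
 \max_{e\in E(G)}\dEM(A(G),A(G-e))
 \qquad\text{and}\qquad
 \max_{v\in V(G)}\dEM(A(G),A(G-v)).
\]
Here $\dEM(M,M')$ is the minimum of $\E|M\sd M'|$ over all couplings of the random edge sets $M$ and $M'$.
For graphs with $n$ vertices and $m$ edges, the main theorem of Yoshida and Zhou makes the following assertion.

\begin{statement}[{\cite[Theorem 1.1]{YZhou}}]\label{st:yz}
Let $\epsilon>0$ and $K=(1/\epsilon)^{2^{O(1/\epsilon)}}$.
Some algorithm runs in time $O((n+m)K)$, has edge and vertex sensitivity $O(3^K)$, and finds a $(1-\epsilon)$-approximate maximum matching with probability at least $0.99$.
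\end{statement}

Their argument rests on the claim that randomized greedy matching has vertex sensitivity at most $1$.
Yoshida and Zhang~\cite{YZhang} pointed out that this step is flawed.
One might hope to replace it by a different and simpler argument.
We show that there is none.

\subsection{Our Contributions}
Let $\nu(G)$ be the size of a maximum matching of $G$.
Our first result is that sensitivity must grow with $n$ (Section~\ref{sec:lb}).

\begin{theorem}\label{thm:lb}
Fix $\alpha\in(0,1]$.
Let $A$ be a randomized algorithm, of any running time, that outputs a matching with $\E|A(G)|\ge\alpha\nu(G)$ on every bipartite graph $G$.
For all sufficiently large $n$:
\begin{enumerate}
\item[(a)] $A$ has vertex sensitivity $\Omega_\alpha(\sqrt{\log n/\log\log n})$ on some bipartite graph with at most $n$ vertices;
\item[(b)] if $\alpha>2/3$, the same holds for edge sensitivity.
\end{enumerate}
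\end{theorem}

An algorithm as in Statement~\ref{st:yz} satisfies the hypothesis with $\alpha=0.99(1-\epsilon)$, and $0.99\cdot0.7>2/3$.
Hence \textbf{Statement~\ref{st:yz} is false}: its vertex version fails for every $\epsilon<1$, and its edge version fails for every $\epsilon\le0.3$.

Our second result is a replacement for it (Section~\ref{sec:alg}).

\begin{theorem}\label{thm:ub}
For every $\epsilon\in(0,1)$, there is an algorithm with edge and vertex sensitivity $O(\epsilon^{-2}\log n)$ that, on any graph $G$, outputs a matching of size at least $(1-\epsilon)\nu(G)$ with probability at least $0.99$.
It draws $O(n+m)$ random numbers and computes one maximum-weight matching.
\end{theorem}

Theorem~\ref{thm:ub} falls short of Statement~\ref{st:yz} in two ways.
Its sensitivity depends on $n$, which Theorem~\ref{thm:lb} shows to be unavoidable, and its running time is polynomial rather than linear.
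On the other hand, the dependence on $1/\epsilon$ is quadratic instead of triply exponential, and the proof needs no layered graphs, augmentation phases, or analysis of greedy matching.

\subsection{Proof Sketch}
For Theorem~\ref{thm:lb}, we build a graph $H$ and a vertex set $S_x$ for each point $x$ of the cube $\{0,1\}^k$, such that $H[S_x]$ has a nearly perfect matching.
Flipping a bit of $x$ changes only an $O(1/\sqrt k)$ fraction of $S_x$.
However, each edge of $H$ has a label $y\in\{0,1\}^k$, and it lies inside $S_x$ only when the distance from $x$ to $y$ is far from $k/2$.
A nonnegative function supported on such points changes, on average, by a constant fraction of its mean under a random bit flip.
We apply this to the probability that the algorithm outputs the edge.
It follows that some bit flip changes a constant fraction of the output, so the sensitivity is $\Omega(\sqrt k)$.

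For Theorem~\ref{thm:ub}, deleting a vertex changes a unique maximum-weight matching along a single path.
We give each edge a small exponential bonus and a few vertices a random toll.
Each vertex $u$ then has a value $Y$ before the deletion and a value $Y'$ after it.
Because of the bonuses, the path passes through $u$ with probability $O(\epsilon^{-1}\log n)\E|Y-Y'|$.
Because of the tolls, it ends at $u$ with probability $\Omega(\epsilon)\E|Y-Y'|$, up to a negligible error.
The path ends only once, so its expected length is $O(\epsilon^{-2}\log n)$.

\subsection{Related Work}
Randomized greedy matching is a $1/2$-approximation with constant \emph{edge} sensitivity~\cite{CHK,VY}, so Theorem~\ref{thm:lb}(b) needs some restriction on $\alpha$.
Yoshida and Zhou~\cite{YZhou} gave lower bounds of $\Omega(\log^*n)$ for deterministic algorithms and $\Omega(1/\epsilon)$ for randomized ones.
The closest work is that of Yoshida and Zhang~\cite{YZhang}.
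By sampling from Gibbs distributions, they obtain a $(1-\epsilon)$-approximation with edge sensitivity $\Delta^{O(1/\epsilon)}$ for maximum degree $\Delta$, and $\sqrt n\,(\epsilon^{-1}\log n)^{O(1/\epsilon)}$ in general.
Sensitivity lower bounds for other approximation problems have been derived from PCP constructions~\cite{FY,FHY}.
We know of no earlier lower bound growing with $n$ for randomized matching algorithms at a fixed ratio below $1$.

Our graph $H$ resembles the Ruzsa--Szemer\'edi graphs of Fischer et al.~\cite{FLNRRS} and of Goel, Kapralov and Khanna~\cite{GKK}, in which vertices are lattice points and matchings are translations.
Forcing a matching into a chosen vertex set by pendant edges, with the resulting threshold $2/3$, is a device from the communication lower bound in~\cite{GKK}.

Stabilizing an optimizer by exponential noise is the idea behind the perturbed leader algorithm of Kalai and Vempala~\cite{KV}.
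Lemma~\ref{lem:path} is a standard exchange argument.
Behnezhad~\cite{Beh} recently combined it with random vertex weights to control correlations between matched \emph{vertices} in stochastic matching.
The differences of optimal values used in Lemma~\ref{lem:sens} are standard in the study of randomly weighted matchings.
See, for example, Jing, Lam and Sen~\cite{JLS}, who bound the length of alternating paths in bounded-degree trees with exponential weights.

\subsection{Preliminaries}
We write $t_+=\max(t,0)$, and $|x-y|$ for the Hamming distance between $x,y\in\{0,1\}^k$.
Two points are \emph{adjacent} if this distance is $1$.
The distance $\dEM$ satisfies the triangle inequality.
Moreover, by linearity of expectation,
\begin{equation}\label{eq:marginals}
 \dEM(M,M')\ge\sum_e\bigl|\Pr[e\in M]-\Pr[e\in M']\bigr|.
\end{equation}

We assume that algorithms always output matchings.
This loses nothing in refuting Statement~\ref{st:yz}.
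If an algorithm may return an arbitrary subset of $E(G)$ when it fails, discard every output edge that meets another output edge.
This leaves matchings unchanged.
It at most doubles the sensitivity, since adding one edge to the output changes the retained set by at most two edges.

\section{Lower Bounds for Randomized Algorithms}\label{sec:lb}
This section proves Theorem~\ref{thm:lb}.
We first construct the sets $S_x$ and show that they vary slowly with $x$.
We then show that large matchings inside them cannot vary slowly.

\subsection{Graph Construction}
Let $\gamma\le1/4$ be the reciprocal of a positive integer, and let $k$ be a positive multiple of $2/\gamma$.
Put $p=1/2-\gamma$ and $q=\lceil\sqrt{3k}/\gamma\rceil$.
Then $k$ is even and $pk$ is an integer.
For $j\in\Z$ and $a\in\Z^k$, define
\[
 \phi(j)=(q-|j|)_+,\qquad
 \Phi(a)=\prod_{i=1}^k\phi(a_i),\qquad
 Z=\sum_{j\in\Z}\phi(j)^2=\frac{2q^3+q}{3}.
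\]
The integers $\Phi(a)^2$ sum to $Z^k$.
We use them as multiplicities because they barely change when every coordinate is shifted by $\pm1$.

\begin{lemma}\label{lem:shift}
For every $s\in\{-1,1\}^k$, we have $\sum_a\min\{\Phi(a)^2,\Phi(a+s)^2\}\ge(1-\gamma)Z^k$.
\end{lemma}
\begin{proof}
Since $\sum_j(\phi(j)-\phi(j\pm1))^2=2q$, we have $\sum_j\phi(j)\phi(j\pm1)=Z-q$.
Writing $\Psi(a)=\Phi(a+s)$, we get
\[
 \langle\Phi,\Psi\rangle=(Z-q)^k\ge\Bigl(1-\frac{3k}{2q^2}\Bigr)Z^k\ge\Bigl(1-\frac{\gamma^2}{2}\Bigr)Z^k.
\]
Thus $\|\Phi-\Psi\|_2^2\le\gamma^2Z^k$, while $\|\Phi+\Psi\|_2^2\le4Z^k$.
Cauchy--Schwarz gives $\sum_a|\Phi(a)^2-\Psi(a)^2|\le2\gamma Z^k$.
Now use $\min(t,t')=(t+t'-|t-t'|)/2$.
\end{proof}

We define a bipartite graph $H$.
For each $a\in\Z^k$ and $b\in\Z/k\Z$, each side of $H$ has $\Phi(a)^2$ vertices of \emph{type} $(a,b)$.
Each side therefore has $h=kZ^k$ vertices.
A vertex $u$ of type $(a,b)$ carries the affine function
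\[
 \ell_u(x)=b+a\cdot x\in\Z/k\Z\qquad(x\in\{0,1\}^k).
\]
For $y\in\{0,1\}^k$, let $s_y=(1-2y_i)_{i=1}^k$ and $|y|=\sum_iy_i$, so that $|x-y|=|y|+s_y\cdot x$.
For every $y$, join every left vertex of type $(a,b)$ to every right vertex of type $(a+s_y,b+|y|)$, and give these edges the \emph{label} $y$.
An edge with left end $u$, right end $v$ and label $y$ satisfies
\begin{equation}\label{eq:label}
 \ell_v(x)-\ell_u(x)\equiv|x-y|\pmod k\qquad\text{for all }x.
\end{equation}
Finally, let
\[
 S_x=\bigl\{u\in V(H):\ell_u(x)\in\{0,1,\ldots,pk-1\}\bigr\}.
\]
For each $a$, the values of $b$ that put type $(a,b)$ in $S_x$ form a cyclic interval of length $pk$.
In particular, $|S_x|=2ph$.

\begin{lemma}\label{lem:host}
The following hold for every $x\in\{0,1\}^k$.
\begin{enumerate}
\item[(i)] $\nu(H[S_x])\ge(1-\gamma)ph$.
\item[(ii)] If $x'$ is adjacent to $x$, then $|S_x\sd S_{x'}|\le4qh/k$.
\item[(iii)] If $H[S_x]$ contains an edge with label $y$, then $\bigl|k-2|x-y|\bigr|\ge2\gamma k$.
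\end{enumerate}
\end{lemma}
\begin{proof}
(i) Pair the left type $(a,b)$ with the right type $(a+s_x,b+|x|)$.
This is a bijection between types.
Paired types are completely joined, and their functions agree at $x$, so both or neither lie in $S_x$.
Matching as many vertices as possible within each pair in $S_x$ gives $pk\sum_a\min\{\Phi(a)^2,\Phi(a+s_x)^2\}$ edges.
Apply Lemma~\ref{lem:shift}.

(ii) Flipping bit $i$ shifts the interval belonging to $a$ by $\pm a_i$, and $|a_i|<q$ whenever $\Phi(a)>0$.
So at most $2q$ values of $b$ enter or leave it.
Summing over $a$ and over both sides gives at most $4qZ^k=4qh/k$ vertices.

(iii) By~\eqref{eq:label}, the number $|x-y|\in[0,k]$ is congruent modulo $k$ to an integer in $(-pk,pk)$.
It is therefore less than $k/2-\gamma k$ or greater than $k/2+\gamma k$.
\end{proof}

\subsection{Sensitivity Analysis}
The next lemma is an elementary edge-isoperimetric argument on the cube, applied to each edge of $H$ separately.

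\begin{lemma}\label{lem:move}
Let $c>0$.
For each $x\in\{0,1\}^k$, let $M_x$ be a random matching of $H[S_x]$ with $\E|M_x|\ge ch$.
Then $\dEM(M_x,M_{x'})\ge4\gamma ch$ for some adjacent $x,x'$.
\end{lemma}
\begin{proof}
Fix an edge $e$ of $H$, with label $y$, and let $f_e(x)=\Pr[e\in M_x]$.
Orient every edge of the cube toward the middle layer $\{x:|x-y|=k/2\}$.
At a point $x$ outside this layer, the out-degree minus the in-degree equals $\bigl|k-2|x-y|\bigr|$.
By Lemma~\ref{lem:host}(iii), every $x$ with $f_e(x)>0$ is outside the layer, and this difference is at least $2\gamma k$ there.
Summing over the edges of the cube,
\[
 \sum_{\{x,x'\}}|f_e(x)-f_e(x')|
 \ \ge\ \sum_{x\to x'}\bigl(f_e(x)-f_e(x')\bigr)
 \ \ge\ 2\gamma k\sum_xf_e(x).
\]
Now sum over $e$ and apply~\eqref{eq:marginals}:
\[
 \sum_{\{x,x'\}}\dEM(M_x,M_{x'})\ \ge\ 2\gamma k\sum_x\E|M_x|\ \ge\ 2\gamma k\,2^k\,ch.
\]
The cube has $k2^{k-1}$ edges, so one of them contributes at least $4\gamma ch$.
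\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
In each part we fix $\gamma$ depending only on $\alpha$, and take the largest multiple $k$ of $2/\gamma$ for which $4h\le n$.
Since $\log h=\Theta_\gamma(k\log k)$, we have
\begin{equation}\label{eq:size}
 k/q=\Omega_\gamma(\sqrt k)=\Omega_\gamma\bigl(\sqrt{\log n/\log\log n}\bigr).
\end{equation}
Let $\beta$ be the largest sensitivity, of the relevant kind, of $A$ on a bipartite graph with at most $n$ vertices.

(a) Take $\gamma=1/4$ and $M_x=A(H[S_x])$.
By Lemma~\ref{lem:host}(i), Lemma~\ref{lem:move} applies with $c=\alpha(1-\gamma)p$ and yields a pair $x,x'$.
The graphs $H[S_x]$ and $H[S_{x'}]$ both reduce to $H[S_x\cap S_{x'}]$, using $|S_x\sd S_{x'}|$ vertex deletions in total.
By the triangle inequality and Lemma~\ref{lem:host}(ii),
\[
 4\gamma ch\le\dEM(M_x,M_{x'})\le\beta\cdot4qh/k.
\]
So $\beta\ge\gamma ck/q$, and~\eqref{eq:size} gives the claim.

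(b) Form $G_x$ from $H$ by adding a new vertex $u^*$ for every $u\in V(H)$, and adding the edge $uu^*$ exactly when $u\notin S_x$.
The graphs $G_x$ are bipartite and share the same $4h$ vertices.
Taking all pendant edges $uu^*$ together with a maximum matching of $H[S_x]$ shows that
\[
 \nu(G_x)\ge2(1-p)h+(1-\gamma)ph.
\]
Let $M_x$ consist of the edges of $A(G_x)$ with both ends in $S_x$.
Every other edge of $A(G_x)$ uses one of the $2(1-p)h$ vertices of $V(H)\setminus S_x$.
Hence $\E|M_x|\ge\alpha\nu(G_x)-2(1-p)h\ge ch$, where
\[
 c=\alpha(1-\gamma)p-2(1-\alpha)(1-p).
\]
As $\gamma\to0$, this tends to $(3\alpha-2)/2>0$.
Fix $\gamma$ so that $c>0$, and let $x,x'$ be given by Lemma~\ref{lem:move}.

The graphs $G_x$ and $G_{x'}$ reduce to a common subgraph by $|S_x\sd S_{x'}|$ edge deletions in total.
So their outputs can be coupled to differ in at most $\beta|S_x\sd S_{x'}|$ edges in expectation.
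An edge of $M_x\sd M_{x'}$ that belongs to both outputs has an end in $S_x\sd S_{x'}$.
Such edges are disjoint, so there are at most $|S_x\sd S_{x'}|$ of them.
Therefore
\[
 4\gamma ch\le\dEM(M_x,M_{x'})\le(\beta+1)\cdot4qh/k.
\]
So $\beta\ge\gamma ck/q-1$, and~\eqref{eq:size} again gives the claim.
\end{proof}

\section{Randomized \texorpdfstring{$(1-\epsilon)$}{(1-epsilon)}-Approximation}\label{sec:alg}
This section proves Theorem~\ref{thm:ub}.

\subsection{Algorithm Description}
Algorithm~\ref{alg} takes a parameter $\delta\in(0,1)$ and a bound $N\ge\max(n,2)$ on the number of vertices.
Both stay fixed until the final proof.

\begin{algorithm}[ht]
\caption{Matching with random bonuses and tolls}\label{alg}
Set $\lambda=3\delta^{-1}\ln N$\;
For each edge $e$, draw an exponential \emph{bonus} $X_e$ of rate $\lambda$\;
For each vertex $u$, draw a \emph{toll} $r_u$, which is uniform on $[0,2]$ with probability $\delta$ and is $0$ otherwise\;
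Return a maximum-weight matching $M$ for the weights $w(uz)=1+X_{uz}-r_u-r_z$\;
\end{algorithm}

All draws are independent, and the maximum is over all matchings, including the empty one.
Almost surely, distinct matchings have distinct weights; we ignore events of probability zero.
A maximum-weight matching in a general graph can be found with $O(n(m+n\log n))$ arithmetic operations~\cite{Gabow}.
This is the only external result we need, and it is used only for the running time.

\subsection{Approximation Ratio}
\begin{lemma}\label{lem:approx}
The output of Algorithm~\ref{alg} satisfies $\E|M|\ge(1-3\delta)\nu(G)$.
\end{lemma}
\begin{proof}
Assume $m\ge1$, and fix a maximum-cardinality matching $M^*$.
Since $\E r_u=\delta$, we have $\E w(M)\ge\E w(M^*)\ge(1-2\delta)\nu(G)$.
On the other hand, $w(M)\le|M|+\nu(G)\max_eX_e$.
As $m\le N^2/2$,
\[
 \E\max_eX_e\le\int_0^\infty\min\{1,m\exp(-\lambda t)\}\,dt=\frac{1+\ln m}{\lambda}\le\delta.\qedhere
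\]
\end{proof}

\subsection{Sensitivity Analysis}
Fix a vertex $v$.
Let $M$ and $M'$ be the outputs on $G$ and $G-v$ when the two runs use the same bonuses and tolls.
We say that a vertex $u\ne v$ \emph{switches} if $M$ and $M'$ both cover it, by different edges.
We call it an \emph{end} if exactly one of them covers it.

\begin{lemma}\label{lem:path}
There is at most one end, and $|M\sd M'|$ is at most one plus the number of vertices that switch.
\end{lemma}
\begin{proof}
Suppose that a path or cycle component $C$ of $M\sd M'$ avoids $v$.
Then $M\sd C$ and $M'\sd C$ are matchings of $G$ and $G-v$ with total weight $w(M)+w(M')$.
This contradicts the uniqueness of the two optima.
Since $M'$ does not cover $v$, the set $M\sd M'$ is either empty or a single path starting at $v$.
The interior vertices of this path are those that switch, and its last vertex is the only end.
\end{proof}

The next lemma says that under exponential noise, the best option rarely changes unless the best value changes noticeably.

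\begin{lemma}\label{lem:choice}
Let $(X_e)_{e\in F}$ be finitely many independent exponential variables of rate $\lambda$, and let $c_e,c'_e\in\mathbb R\cup\{\infty\}$ be constants.
Let $Y$ be the maximum of $0$ and the numbers $X_e-c_e$.
Let $I$ be the maximizing index if $Y>0$, and let $I=\bot$ otherwise.
Define $Y'$ and $I'$ likewise from $c'$.
Then
\[
 \Pr[I\ne I']\le\lambda\E|Y-Y'|.
\]
\end{lemma}
\begin{proof}
If $I\ne I'$ and $Y\ge Y'$, then $I\ne\bot$.
It therefore suffices to show, for each $e$ with $c_e<\infty$, that
\begin{equation}\label{eq:choice}
 \Pr[I=e\ne I',\ Y\ge Y']\le\lambda\E\bigl[(Y-Y')_+\mathbf 1_{I=e}\bigr].
\end{equation}
The lemma follows by summing over $e$ and adding the same bound with $c$ and $c'$ exchanged.

Condition on all variables other than $X_e$.
Put $T=X_e-c_e$ and $s=c'_e-c_e$.
Then $Y=\max(B,T)$ and $Y'=\max(B',T-s)$, where the constants $B,B'\ge0$ are the two maxima with $e$ omitted.
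Let $t_0=\max(B,B')$ and $t_1=B'+s$.
On the event in~\eqref{eq:choice}, we have $Y=T$ and $Y'=B'$, and hence $t_0\le T\le t_1$.
We may thus assume $t_0\le t_1$.
The density of $T$ at any point $t$ is at most $\lambda\Pr[T>t]$, so the event has probability at most
\[
 \lambda\int_{t_0}^{t_1}\Pr[T>t]\,dt=\lambda\E\bigl(\min(T,t_1)-t_0\bigr)_+.
\]
Whenever $T>t_0$, we have $I=e$ and $Y-Y'=\min(T,t_1)-B'\ge\min(T,t_1)-t_0$.
This proves~\eqref{eq:choice}.
\end{proof}

\begin{lemma}\label{lem:sens}
We have $\E|M\sd M'|\le2+6\delta^{-2}\ln N$.
\end{lemma}
\begin{proof}
Fix $u\ne v$, and let $F$ be the set of edges of $G$ at $u$.
Write $W(\cdot)$ for the maximum weight of a matching in a subgraph.
For $e=uz\in F$, put
\[
 c_e=W(G-u)-W(G-u-z)+r_z-1\ \ge\ -1.
\]
Define $c'_e\ge-1$ in the same way in $G-v$, with $c'_{uv}=\infty$ if $uv\in F$.
None of these numbers depends on $r_u$ or on $(X_e)_{e\in F}$.
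Let $Y,I,Y',I'$ be as in Lemma~\ref{lem:choice}.

The best matching of $G$ that avoids $u$ has weight $W(G-u)$.
The best one that contains $e\in F$ has weight $W(G-u)+X_e-c_e-r_u$.
So $M$ covers $u$ exactly when $Y>r_u$, and it then uses the edge $I$.
The same holds for $M'$ with $Y'$ and $I'$.
Applying Lemma~\ref{lem:choice} conditionally on $c$ and $c'$ gives
\begin{equation}\label{eq:switch}
 \Pr[u\text{ switches}]\le\lambda\E|Y-Y'|.
\end{equation}
Also, $u$ is an end whenever $r_u$ lies strictly between $Y$ and $Y'$.
Since $r_u$ is independent of $(Y,Y')$,
\begin{equation}\label{eq:end}
 \Pr[u\text{ is an end}]\ge\frac\delta2\E\bigl|\min(Y,2)-\min(Y',2)\bigr|.
\end{equation}
The truncation at $2$ costs little.
Because $c_e,c'_e\ge-1$,
\[
 |Y-Y'|\le\bigl|\min(Y,2)-\min(Y',2)\bigr|+\sum_{e\in F}(X_e-1)_+,
\]
and $\lambda\E(X_e-1)_+=\exp(-\lambda)\le N^{-3}$.
Together with~\eqref{eq:switch} and~\eqref{eq:end}, this yields
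\[
 \Pr[u\text{ switches}]\le\frac{2\lambda}{\delta}\Pr[u\text{ is an end}]+N^{-2}.
\]
Summing over $u$ and using Lemma~\ref{lem:path}, we obtain $\E|M\sd M'|\le1+2\lambda/\delta+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
If $n\le1$, output the empty matching.
Otherwise, run Algorithm~\ref{alg} with $\delta=\epsilon/400$ and with $N$ uniform in $\{n+1,\ldots,2n\}$.
We randomize $N$ only because a vertex deletion changes $n$.
By Lemma~\ref{lem:approx} and Markov's inequality, the nonnegative variable $\nu(G)-|M|$ exceeds $\epsilon\nu(G)$ with probability at most $3/400$.

Let $L=2+6\delta^{-2}\ln(2n)$.
For an edge $e$ with endpoint $v$, use the same $N$ on $G$ and $G-e$.
Since $G-v=(G-e)-v$, two applications of Lemma~\ref{lem:sens} bound the edge sensitivity by $2L$.
For a vertex $v$, the values of $N$ on $G$ and $G-v$ can be coupled to agree with probability $1-2/n$.
When they disagree, the outputs differ in at most $n$ edges.
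So the vertex sensitivity is at most $L+2$.
\end{proof}

\paragraph{Finite precision.}
Exact real weights are unnecessary, by the isolation argument of~\cite{MVV}.
Round all bonuses and tolls down to multiples of $\eta$, which moves the weight of each matching by at most $n\eta$.
The output changes only if, for some edge $e$, the best weights with and without $e$ differ by at most $2n\eta$.
Given the other variables, this difference is $X_e$ plus a constant, so the event has probability at most $4\lambda n\eta$ for each $e$.
With $\eta\le\delta/(4\lambda n^2m)$, the output changes with probability at most $\delta/n$.
The success probability remains at least $0.99$, and the sensitivity grows by $O(1)$.

\section{Conclusion and Open Questions}
For every fixed $\epsilon\le0.3$, the best possible edge or vertex sensitivity of a $(1-\epsilon)$-approximate matching algorithm lies between $\Omega(\sqrt{\log n/\log\log n})$ and $O(\log n)$.
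Three questions remain.
What is the correct order of growth?
Is constant edge sensitivity possible at some ratio in $(1/2,2/3]$?
Can sensitivity $O_\epsilon(\log n)$ be achieved in time $O_\epsilon(n+m)$?

\begin{thebibliography}{99}
\bibitem{Beh} S.~Behnezhad. Stochastic matching with polynomial degree. arXiv:2611.03367, 2026.
\bibitem{CHK} K.~Censor-Hillel, E.~Haramaty, and Z.~Karnin. Optimal dynamic distributed MIS. In \emph{PODC}, 2016.
\bibitem{FLNRRS} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky. Monotonicity testing over general poset domains. In \emph{STOC}, 2002.
\bibitem{FHY} N.~Fleming, M.~Hopkins, and Y.~Yoshida. Sensitivity and locality lower bounds via low-soundness Label Cover. arXiv:2604.02582, 2026.
\bibitem{FY} N.~Fleming and Y.~Yoshida. Sensitivity lower bounds for approximation algorithms. arXiv:2411.02744, 2024.
\bibitem{Gabow} H.~N. Gabow. Data structures for weighted matching and nearest common ancestors with linking. In \emph{SODA}, 1990.
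\bibitem{GKK} A.~Goel, M.~Kapralov, and S.~Khanna. On the communication and streaming complexity of maximum bipartite matching. In \emph{SODA}, 2012.
\bibitem{JLS} S.~Jing, W.-K. Lam, and A.~Sen. Central limit theorem of maximum weight matching on random graphs with prescribed degrees. arXiv:2609.39219, 2026.
\bibitem{KV} A.~Kalai and S.~Vempala. Efficient algorithms for online decision problems. \emph{J. Comput. Syst. Sci.}, 71(3), 2005.
\bibitem{MVV} K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 7(1), 1987.
\bibitem{VY} N.~Varma and Y.~Yoshida. Average sensitivity of graph algorithms. \emph{SIAM J. Comput.}, 52, 2023. arXiv:1904.03248.
\bibitem{YZhang} Y.~Yoshida and Z.~Zhang. Low-sensitivity matching via sampling from Gibbs distributions. arXiv:2511.16918, 2025.
\bibitem{YZhou} Y.~Yoshida and S.~Zhou. Sensitivity analysis of the maximum matching problem. In \emph{ITCS}, LIPIcs 185, 58:1--58:20, 2021. arXiv:2009.04556, whose numbering we follow.
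\end{thebibliography}

\end{document}
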